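\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{A Short Proof of the Caffarelli Alternative in Measure for the Obstacle Problem with Coefficients in VMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We give a short proof of the strong form of the Caffarelli alternative in measure, which Blank and Teka established
for the nondivergence form obstacle problem with coefficients in VMO. The proof quotes only linear elliptic theory.
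In particular, it does not use the regularity or the stability of free boundaries for the Laplacian.
\end{abstract}

\section{Introduction}

This paper concerns nonnegative strong solutions of
\begin{equation}
   Lw := a^{ij}D_{ij}w = \chi_{\{w>0\}}
\label{eq:prob}
\end{equation}
in a ball of $\R^n.$ Repeated indices are summed, and the matrix $\A = (a^{ij})$ always satisfies
\begin{equation}
   \A = \A^T \quad \text{and} \quad 0 < \lambda I \leq \A \leq \Lambda I \;.
\label{eq:ell}
\end{equation}
The quantity of interest is the density of the zero set at scale $r$:
$$\theta(w,r) := \frac{|\{w=0\} \cap B_r|}{|B_r|} \;.$$

For the Laplacian, Caffarelli \cite{C1} showed that near a free boundary point the zero set is either very thin at
all small scales or bounded by a regular hypersurface. When the coefficients only have vanishing mean oscillation
(VMO), even the blowup limits can fail to be unique, as Blank and Teka showed in \cite{BT}. Their main result
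(Theorem 6.5 of \cite{BT}) says that the alternative nevertheless survives in measure, uniformly in the solution.
We prove it in the following form. (See Theorem \ref{strong} below.)

\begin{theorem}[The Alternative in Measure] \label{main}
Let $\A \in \mathrm{VMO}(B_1)$ satisfy \eqref{eq:ell}, and let $\epsilon \in (0,1/8).$ There are $r_0, \tau \in (0,1)$
with the following property. Whenever $w \geq 0$ solves \eqref{eq:prob} in $B_1,$ $0 \in \partial\{w>0\},$ and
$$\theta(w,t) \geq \epsilon \quad \text{for some } t \leq r_0 \;,$$
we have
$$\theta(w,r) \geq \frac12 - \epsilon \quad \text{for every } r \leq \tau t \;.$$
Here $\tau$ depends only on $n, \lambda, \Lambda,$ and $\epsilon,$ while $r_0$ depends only on these numbers and on
the VMO-modulus of $\A.$
\end{theorem}

\noindent
The only difference from the statement in \cite{BT} is that $\tau$ is allowed to depend on $\A$ there.

The proof in \cite{BT} follows a scheme of Blank \cite{B}, which Blank and Hao \cite{BH} later carried over to
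divergence form operators. One solves an auxiliary obstacle problem for the Laplacian, and shows that its zero set is
close in measure to that of $w.$ This step uses a porosity argument and the results of \cite{C3}. One then applies
Caffarelli's quantitative $C^{1,\alpha}$ theorem (see \cite{C1} and \cite{C4}) to the auxiliary free boundary.
We are not aware of another proof in the literature.

Our argument needs none of these steps, and it uses neither a boundary Harnack inequality nor an energy monotonicity
formula. If a convex set contains the origin, then its density in $B_{1/2}$ is at least its density in $B_1,$ and
equality forces this number to be its density at the origin. For the zero set of a solution on $\R^n$ with constant
coefficients, the density at a free boundary point is $0$ or $1/2.$ So by compactness, \textit{at small scales, a
density which is away from $0$ and $1/2$ increases by a fixed amount each time the radius is halved.} The theorem
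follows by counting the halvings.

All of the facts about the obstacle problem which we need are proven below, but several of the ideas are classical.
Nondegeneracy, the convexity of global solutions, the absence of corners in their zero sets, and the use of compactness
to exploit such facts go back to Caffarelli (\cite{C1}, \cite{C2}, \cite{C4}). Our proof of convexity is a version of
the minimum principle argument in \cite{CKS} and in chapter 5 of \cite{PSU}, shortened by normalizing the value of the
solution at a point. Corners are usually excluded by studying a positive directional derivative outside of a cone
(compare section 7 of \cite{F} and chapter 5 of \cite{FR}). We use this idea with an auxiliary function of the type
found in directional monotonicity arguments (\cite{C4}, and chapter 4 of \cite{PSU}), which makes a second blowup
unnecessary. Finally, we pass to the limit in the equation as is done in the existence proof of \cite{BT}, and observe
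that this already gives convergence of the densities. The contribution of this paper lies in these shortcuts and in the
reduction of the theorem to the single step stated in Lemma \ref{gain}.

The paper is arranged as follows. Section 2 fixes notation and states the three linear theorems that we quote, all of
which are also used in \cite{BT}. Section 3 contains the compactness lemma, and Section 4 treats global solutions.
In Section 5 we prove the theorem. We then deduce the weak form of the alternative and the openness of the set of
regular points.

\section{Notation and Linear Background}

The numbers $n, \lambda,$ and $\Lambda$ are fixed, and we write:
$$
\begin{array}{lll}
B_r(x), \ B_r & \ & \text{the open balls of radius $r$ about $x$ and about $0$} \\
|E|, \ \chi_E & \ & \text{the Lebesgue measure and the characteristic function of $E$} \\
f_E & \ & \text{the average of $f$ over $E$} \\
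FB(w) & \ & \text{the free boundary $\partial\{w>0\},$ taken within the domain of $w$.}
\end{array}
$$
Our function spaces are those of \cite{GT}. We will use the standard fact that for $v \in W^{2,1}_{loc},$
\begin{equation}
   D^2 v = 0 \quad \text{a.e. on } \{v=0\} \;.
\label{eq:zero}
\end{equation}
(Apply Lemma 7.7 of \cite{GT} twice.)

\begin{definition}[Mean Oscillation]
For a bounded matrix $\A$ defined on a ball $B,$ the \textit{VMO-modulus} and the \textit{BMO seminorm} are
$$\eta_{\A}(r) := \sup_{B_\rho(y) \subset B, \ \rho \leq r} \ \frac{1}{|B_\rho|}
   \int_{B_\rho(y)} |\A - \A_{B_\rho(y)}| \qquad \text{and} \qquad \|\A\|_{*} := \sup_{r>0} \eta_{\A}(r) \;.$$
We write $\A \in \mathrm{VMO}(B)$ if $\eta_{\A}(r) \to 0$ as $r \downarrow 0.$
\end{definition}

In the next three theorems $L = a^{ij}D_{ij}$ has measurable coefficients which satisfy \eqref{eq:ell}.

\begin{theorem}[Aleksandrov's Maximum Principle (Theorem 9.1 of \cite{GT})] \label{MP}
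If $D$ is bounded and open, $v \in W^{2,n}_{loc}(D) \cap C^0(\overline{D}),$ and $Lv \geq 0$ a.e.\ in $D,$ then
$\max_{\overline{D}} v = \max_{\partial D} v.$
\end{theorem}

\begin{theorem}[Krylov--Safonov Harnack Inequality (Theorems 9.20 and 9.22 of \cite{GT})] \label{KS}
If $v \in W^{2,n}(B_{4R})$ is nonnegative and $|Lv| \leq 1$ a.e., then
$$\sup_{B_R} v \leq C(n,\lambda,\Lambda) \left( v(0) + R^2 \right) .$$
\end{theorem}

\begin{theorem}[Interior $W^{2,p}$ Estimate (Theorem 4.2 of \cite{CFL})] \label{Wp}
Let $1 < q \leq p < \infty.$ Suppose that $\eta_{\A} \leq \eta$ on $B_{2R},$ where $\eta(r) \to 0$ as $r \downarrow 0.$
If $v \in W^{2,q}_{loc}(B_{2R})$ and $Lv \in L^p(B_{2R}),$ then $v \in W^{2,p}_{loc}(B_{2R})$ and
$$\|v\|_{W^{2,p}(B_R)} \leq C(n,\lambda,\Lambda,p,R,\eta)
   \left( \|v\|_{L^p(B_{2R})} + \|Lv\|_{L^p(B_{2R})} \right) .$$
\end{theorem}

\noindent
(This theorem is often stated for $n \geq 3$ and for coefficients given on all of $\R^n.$ One reduces to that case by
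adding dummy variables, and by replacing $\A$ with $\zeta \A + (1-\zeta)\lambda I$ for a cutoff function $\zeta.$)

\begin{definition}[Solutions and Global Solutions]
A \textit{solution} in a ball $B$ is a nonnegative function which belongs to $W^{2,q}_{loc}(B)$ for some $q > 1$ and
satisfies \eqref{eq:prob} a.e., with a matrix $\A \in \mathrm{VMO}(B)$ which obeys \eqref{eq:ell}.
A \textit{global solution} is a function on $\R^n$ which is a solution in every ball, with one \textit{constant} matrix.
\end{definition}

By Theorem \ref{Wp} and the Sobolev embedding, solutions belong to $W^{2,p}_{loc}$ for every $p < \infty$ and to
$C^{1,\beta}_{loc}$ for every $\beta < 1.$ Since they are nonnegative, their gradients vanish on their zero sets.

\section{Nondegeneracy and Compactness}

\begin{lemma}[Nondegeneracy] \label{nondeg}
If $w$ is a solution in $B_R$ and $0 \in FB(w),$ then for $0 < r < R$ we have
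$\max_{\partial B_r} w \geq r^2/(8n\Lambda).$
\end{lemma}

\begin{pf}
Pick $y \in B_{r/2}$ with $w(y) > 0.$ The function $v(x) := w(x) - |x-y|^2/(2n\Lambda)$ satisfies $Lv \geq 0$ in
$D := B_r \cap \{w>0\},$ and $v(y) > 0.$ By Theorem \ref{MP} there is a $z \in \partial D$ with $v(z) > 0.$
Then $w(z) > 0,$ so $z \in \partial B_r,$ and $w(z) > |z-y|^2/(2n\Lambda) \geq r^2/(8n\Lambda).$
\end{pf}

\begin{lemma}[Compactness] \label{comp}
For $k = 1, 2, \ldots$ let $w_k$ be a solution in $B_k$ with matrix $\A_k = (a^{ij}_k),$ and assume that
$\|\A_k\|_* \leq 1/k$ and $w_k(0) \leq 1.$ Then there is a global solution $u,$ with matrix $A = (A^{ij}),$ such that
along a subsequence:
\begin{itemize}
   \item[A.] $\A_k \to A$ in $L^2_{loc}(\R^n),$ and $w_k \to u$ locally uniformly.
   \item[B.] $\theta(w_k,r) \to \theta(u,r)$ for every $r > 0.$
   \item[C.] If $0 \in FB(w_k)$ for every $k,$ then $0 \in FB(u).$
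\end{itemize}
\end{lemma}

\begin{pf}
Along a subsequence the averages $(\A_k)_{B_1}$ converge to a matrix $A$ which satisfies \eqref{eq:ell}.
For $1 \leq R \leq k$ the mean oscillation of $\A_k$ on $B_R$ is at most $1/k,$ and hence
$|(\A_k)_{B_R} - (\A_k)_{B_1}| \leq R^n/k.$ Thus $\A_k \to A$ in $L^1_{loc},$ and by boundedness also in $L^2_{loc}.$

Each $\eta_{\A_k}(r)$ tends to zero with $r$ and is at most $1/k,$ so $\eta(r) := \sup_k \eta_{\A_k}(r)$ tends to zero
as well. Theorems \ref{KS} and \ref{Wp} therefore bound $w_k$ in $W^{2,2n}(B_R)$ for each $R,$ uniformly for large $k.$
A further subsequence converges to a function $u \geq 0,$ locally uniformly and weakly in $W^{2,2n}_{loc}.$
Pairing the strong $L^2$ convergence of the coefficients with the weak $L^2$ convergence of the second derivatives,
we get
\begin{equation}
   |E \cap \{w_k > 0\}| = \int_E a^{ij}_k D_{ij} w_k \ \longrightarrow \ \int_E A^{ij} D_{ij} u
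\label{eq:limit}
\end{equation}
for every bounded measurable set $E.$ If $E \subset \{u>0\},$ then the left side tends to $|E|$ by dominated
convergence. Hence $A^{ij}D_{ij}u = 1$ a.e.\ on $\{u>0\},$ and by \eqref{eq:zero} we conclude that
$A^{ij}D_{ij}u = \chi_{\{u>0\}}$ a.e. So $u$ is a global solution and A holds. Now B is \eqref{eq:limit} with
$E = B_r.$ For C, we have $u(0) = 0,$ and Lemma \ref{nondeg} gives $\max_{\partial B_r} u > 0$ for every $r > 0.$
\end{pf}

\section{The Zero Set of a Global Solution}

If $u$ is a global solution with matrix $A,$ then $u(A^{1/2}x)$ is a global solution for the Laplacian. The statements
of the next two lemmas are invariant under linear changes of variables, so in their proofs we assume that
$\Delta u = \chi_{\{u>0\}}.$ In that case $u$ is smooth in $\{u>0\},$ and its derivatives are harmonic there.

\begin{lemma}[Convexity] \label{convex}
Every global solution is convex.
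\end{lemma}

\begin{pf}
Let $\mathcal{G}$ be the set of all global solutions $v$ for the Laplacian with $v(0) = 1.$ It contains
$1 + |x|^2/(2n).$ Define
$$m := \inf_{v \in \mathcal{G}} D_{11}v(0) \;.$$
By Lemma \ref{comp}, some minimizing sequence $v_k$ converges locally uniformly to a function $V \in \mathcal{G}.$
For large $k$ the functions $v_k - V$ are harmonic in a fixed neighborhood of the origin, so $m$ is finite and
$D_{11}V(0) = m.$

Let $u$ be any global solution for the Laplacian. If $u(y) > 0$ and $Q$ is an orthogonal matrix, then
$x \mapsto u\bigl(y + \sqrt{u(y)}\,Qx\bigr)/u(y)$ belongs to $\mathcal{G}.$ Therefore
\begin{equation}
   D^2 u \geq mI \quad \text{in } \{u>0\} \;.
\label{eq:lower}
\end{equation}
In particular, the harmonic function $D_{11}V$ attains its minimum over $\{V>0\}$ at the origin, and so it equals $m$
on the component of $\{V>0\}$ which contains the origin. It follows that
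$$V(se_1) = 1 + sD_1V(0) + \frac{m}{2}s^2$$
from $s = 0$ until this polynomial first vanishes. If $m < 0,$ then it does vanish at some $s > 0,$ and it has negative
slope there. This is impossible, because $\nabla V = 0$ wherever $V = 0.$ Hence $m \geq 0.$ By \eqref{eq:lower} and
\eqref{eq:zero} the weak Hessian of $u$ is nonnegative a.e., and so $u$ is convex.
\end{pf}

The zero set $K$ of a global solution is thus closed and convex. If $0 \in \partial K,$ then $K$ has at least one
\textit{supporting half-space} at $0,$ meaning a half-space $\{x \cdot \nu \leq 0\},$ with $|\nu| = 1,$ which
contains $K.$

\begin{lemma}[No Corners] \label{corner}
Let $u$ be a global solution with $0 \in FB(u).$ If $K := \{u=0\}$ has positive measure, then $K$ has exactly one
supporting half-space at $0.$
\end{lemma}

\begin{pf}
As a convex set of positive measure, $K$ contains a ball $\overline{B_\rho(y)}.$ For $|x| \leq \rho$ the convexity
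of $u$ gives $0 = u(x+y) \geq u(x) + y \cdot \nabla u(x),$ and so
\begin{equation}
   H(x) := \frac{|x|^2}{2n} - u(x) - y \cdot \nabla u(x) \ \geq \ \frac{|x|^2}{2n}
   \quad \text{in } \overline{B_\rho} \;.
\label{eq:H}
\end{equation}
The function $H$ is harmonic outside of $K,$ vanishes at the origin, and belongs to $C^{0,\beta}(\overline{B_\rho})$
for every $\beta < 1.$

Suppose that there are two different supporting half-spaces. They are not opposite, since $K$ contains a ball.
The complement of their intersection is therefore an open wedge $S,$ disjoint from $K,$ whose opening is $\pi/\alpha$
for some $\alpha \in (1/2,1).$ After a rotation,
$$S = \left\{ (s\cos\phi, \, s\sin\phi, \, x_3, \ldots, x_n) \; : \; s > 0, \ |\phi| < \frac{\pi}{2\alpha} \right\} .$$
The function $h := s^\alpha \cos(\alpha\phi)$ is harmonic in $S,$ vanishes on $\partial S,$ and is at most
$\rho^\alpha$ on $S \cap \partial B_\rho.$ With $c := \rho^{2-\alpha}/(2n),$ inequality \eqref{eq:H} shows that
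$H \geq ch$ on $\partial(S \cap B_\rho).$ The maximum principle then gives $H(se_1) \geq cs^\alpha$ for
$0 < s < \rho.$ Since $H(0) = 0,$ this contradicts $H \in C^{0,\beta}$ for $\beta \in (\alpha,1).$
\end{pf}

In the next statement the constant matrix is again arbitrary.

\begin{corollary}[Strict Monotonicity of the Density] \label{mono}
If $u$ is a global solution with $0 \in FB(u),$ then
$$\theta(u,1) \leq \theta(u,1/2) \leq 1/2 \;,$$
and the first inequality is strict unless $\theta(u,1)$ equals $0$ or $1/2.$
\end{corollary}

\begin{pf}
We may assume that $K := \{u=0\}$ has positive measure. Since $K$ is convex and contains $0,$ the sets $r^{-1}K$
increase to a convex cone as $r \downarrow 0.$ The closure of this cone is the intersection of the supporting
half-spaces of $K$ at $0,$ which is a half-space by Lemma \ref{corner}. The boundary of a convex set has measure
zero, so
$$\theta(u,r) = \frac{|r^{-1}K \cap B_1|}{|B_1|} \ \uparrow \ \frac12 \quad \text{as } r \downarrow 0 \;.$$
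This proves both inequalities. If $\theta(u,1/2) = \theta(u,1),$ then $(2K \setminus K) \cap B_1$ has measure zero.
In that case $\theta(u,r/2) = \theta(u,r)$ for every $r \leq 1,$ and hence
$\theta(u,1) = \lim_{j \to \infty} \theta(u,2^{-j}) = 1/2.$
\end{pf}

\section{Density at the Free Boundary}

We now return to variable coefficients. Compactness turns the strict inequality of the last corollary into a
definite gain.

\begin{lemma}[Gain of Density] \label{gain}
For each $\delta \in (0,1/4)$ there is a positive integer $N = N(n,\lambda,\Lambda,\delta)$ with the following
property. If $w$ is a solution in $B_N$ with $\|\A\|_* \leq 1/N,$ $0 \in FB(w),$ and $\theta(w,1) \geq \delta,$ then
$$\theta(w,1/2) \geq \min\left\{ \theta(w,1) + \frac1N \;, \ \frac12 - \delta \right\} .$$
\end{lemma}

\begin{pf}
Otherwise, for every $k$ there is a counterexample $w_k$ to the statement with $N = k.$ Lemma \ref{comp} produces a
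global solution $u$ with $0 \in FB(u)$ and
$$\theta(u,1) \geq \delta \;, \qquad \theta(u,1/2) \leq \min\{ \theta(u,1), \ 1/2 - \delta \} \;.$$
By Corollary \ref{mono} the two densities must be equal. Their common value lies in $[\delta, 1/2 - \delta],$ which
the same corollary forbids.
\end{pf}

The following theorem is Theorem \ref{main} with its constants specified.

\begin{theorem}[The Alternative in Measure (Strong Form)] \label{strong}
Let $w$ be a solution in $B_1$ with matrix $\A$ and with $0 \in FB(w).$ Given $\epsilon \in (0,1/8),$ let $N$ be the
integer from Lemma \ref{gain} for $\delta := 2^{-n}\epsilon.$ Set $\tau := 2^{-N},$ and choose $r_0 > 0$ so that
$$2Nr_0 \leq 1 \quad \text{and} \quad \eta_{\A}(2Nr_0) \leq 1/N \;.$$
If $\theta(w,t) \geq \epsilon$ for some $t \leq r_0,$ then $\theta(w,r) \geq 1/2 - \epsilon$ for every
$r \leq \tau t.$
\end{theorem}

\begin{pf}
For $s \leq 2r_0$ the rescaling $w_s(x) := s^{-2}w(sx)$ is a solution in $B_N$ with $0 \in FB(w_s).$ Its matrix is
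$\A(sx),$ whose BMO seminorm on $B_N$ is at most $\eta_{\A}(Ns) \leq 1/N.$ So for all such $s,$ Lemma \ref{gain} says:
\begin{equation}
   \theta(w,s) \geq \delta \quad \Longrightarrow \quad
   \theta(w,s/2) \geq \min\left\{ \theta(w,s) + \frac1N \;, \ \frac12 - \delta \right\} .
\label{eq:step}
\end{equation}
Given $r \leq \tau t,$ let $J$ be the integer for which $R := 2^J r$ lies in $[t,2t).$ Then $J \geq N,$
$R \leq 2r_0,$ and $\theta(w,R) \geq 2^{-n}\theta(w,t) \geq \delta.$ Since $1/2 - \delta \geq \delta,$ induction with
\eqref{eq:step} gives
$$\theta(w,2^{-j}R) \geq \min\left\{ \delta + \frac{j}{N} \;, \ \frac12 - \delta \right\}
   \quad \text{for } j = 0, 1, 2, \ldots$$
Taking $j = J$ we obtain $\theta(w,r) \geq 1/2 - \delta \geq 1/2 - \epsilon.$
\end{pf}

Two other results of \cite{BT} now follow quickly.

\begin{corollary}[The Alternative in Measure (Weak Form)] \label{weak}
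If $w$ is a solution in $B_1$ and $0 \in FB(w),$ then $\theta(w,r)$ converges either to $0$ or to $1/2$ as
$r \downarrow 0.$
\end{corollary}

\begin{pf}
Let $\ell := \limsup_{r \downarrow 0} \theta(w,r).$ Choose $r_k \leq 1/k$ with $\eta_{\A}(kr_k) \leq 1/k$ and
$\theta(w,r_k) \to \ell.$ Lemma \ref{comp}, applied to the rescalings $w_{r_k},$ and Corollary \ref{mono} show that
$\ell \leq 1/2.$ If $\ell > 0,$ then Theorem \ref{strong} applies for every $\epsilon < \min\{\ell,1/8\},$ and so
$\liminf_{r \downarrow 0} \theta(w,r) \geq 1/2.$
\end{pf}

By translation and rescaling, the same holds at every free boundary point. As in \cite{BT}, we call such a point
\textit{regular} if the zero set has density $1/2$ there.

\begin{corollary}[Openness of the Regular Set]
The regular points of a solution $w$ form a relatively open subset of $FB(w).$
\end{corollary}

\begin{pf}
We may assume that $w$ is a solution in $B_1$ and that the regular point in question is $0.$ After rescaling the balls
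$B_{1/2}(x),$ Theorem \ref{strong} with $\epsilon = 1/10$ applies at all points $x \in FB(w) \cap B_{1/2}$ with a
common $r_0.$ Fix $t \leq r_0$ with $\theta(w,t) > 1/10.$ If $x \in FB(w)$ is close enough to $0,$ then
$|\{w=0\} \cap B_t(x)| > |B_t|/10.$ The density at $x$ is therefore at least $2/5,$ and by Corollary \ref{weak} it
equals $1/2.$
\end{pf}

\begin{thebibliography}{CKS}

\bibitem[B]{B} I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem,
\textit{Indiana Univ. Math. J.} 50 (2001), 1077--1112.

\bibitem[BH]{BH} I. Blank and Z. Hao, Reifenberg flatness of free boundaries in obstacle problems with VMO ingredients,
\textit{Calc. Var. Partial Differential Equations} 53 (2015), 943--959; arXiv:1309.3077.

\bibitem[BT]{BT} I. Blank and K. Teka, The Caffarelli alternative in measure for the nondivergence form elliptic obstacle
problem with principal coefficients in VMO, \textit{Comm. Partial Differential Equations} 39 (2014), 321--353;
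arXiv:1207.5470.

\bibitem[C1]{C1} L. A. Caffarelli, The regularity of free boundaries in higher dimensions,
\textit{Acta Math.} 139 (1977), 155--184.

\bibitem[C2]{C2} L. A. Caffarelli, Compactness methods in free boundary problems,
\textit{Comm. Partial Differential Equations} 5 (1980), 427--448.

\bibitem[C3]{C3} L. A. Caffarelli, A remark on the Hausdorff measure of a free boundary, and the convergence of
coincidence sets, \textit{Boll. Un. Mat. Ital. A} (5) 18 (1981), 109--113.

\bibitem[C4]{C4} L. A. Caffarelli, The obstacle problem revisited, \textit{J. Fourier Anal. Appl.} 4 (1998), 383--402.

\bibitem[CKS]{CKS} L. A. Caffarelli, L. Karp, and H. Shahgholian, Regularity of a free boundary with application to the
Pompeiu problem, \textit{Ann. of Math.} (2) 151 (2000), 269--292.

\bibitem[CFL]{CFL} F. Chiarenza, M. Frasca, and P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic
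equations with discontinuous coefficients, \textit{Ricerche Mat.} 40 (1991), 149--168.

\bibitem[FR]{FR} X. Fern\'andez-Real and X. Ros-Oton, \textit{Regularity Theory for Elliptic PDE}, EMS Press, 2022;
arXiv:2301.01564.

\bibitem[F]{F} A. Figalli, Free boundary regularity in obstacle problems,
\textit{Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (2018); arXiv:1807.01193.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer-Verlag, 1983.

\bibitem[PSU]{PSU} A. Petrosyan, H. Shahgholian, and N. Uraltseva, \textit{Regularity of Free Boundaries in
Obstacle-Type Problems}, Graduate Studies in Mathematics 136, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
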